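\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}{Lemma}[theorem]

\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ult}{\mathrm{ult}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\conc}{{}^\frown}

\begin{document}
\title[Maximality by reflection]{The maximality of the core model by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this note is the core model $K$ of Steel's book \cite{St1}.
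Throughout, $\Omega$ is a measurable cardinal, $K$ is built in $V_\Omega$,
and no inner model has a Woodin cardinal.

One expects $K$ to contain every extender that it could contain. Mitchell
\cite{Mi} proved this for countably complete ultrafilters, working below a
measurable cardinal $\kappa$ of order $\kappa^{++}$. Below a Woodin cardinal
the result is due to Schimmerling and Steel \cite[Theorem 2.3]{SchSt}: a weakly
countably certified extender that coheres with $K$, or with a normal iterate of
$K$, is on the sequence of that model. Among their applications are weak
covering at weakly compact cardinals and the fact that $K^c$ is an iterate of
$K$. Schlutzenberg \cite{Schl} has since proved related results about extenders
that belong to a mouse, but we know of no second proof of the
Schimmerling--Steel theorem. We give a simpler one here. The theorem is
restated, at full strength, as Theorem~\ref{main}.

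Let $F$ be the extender, $\kappa$ its critical point, and $\cT$ the tree
leading to the iterate. By a criterion of Steel, it is enough to iterate
countable copies of the phalanx that consists of the models of $\cT$ followed
by an ultrapower $\ult(\cP,F)$. The copy of $\ult(\cP,F)$ embeds into $\cP$ by
countable completeness, and the copy of $\cT$ embeds into $\cT$. The difficulty
is that the first map sends the generators of $F$ below $\kappa$, while the
second does not.

Schimmerling and Steel reconcile the two maps by raising the first. They
represent the second map by functions in the certificate, and search a tree to
find a fiber at almost every coordinate. They then form hulls of $\cP$, move
these into the certificate by an extra elementarity hypothesis, and show that
their ultraproduct is ``conditionally strong''.

We lower the second map instead. That the copy of $\cT$ embeds into a tree on a
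strong premouse, by a map that meets the relevant measure one sets, is a single
existential statement. The ultrapower by the certificate can verify it, so it
has a witness below $\kappa$. This witness is itself the fiber, and the two maps
agree by construction. The representing functions, the tree search, the hulls
of $\cP$, the ultraproduct, conditional strength, and the elementarity
hypothesis are no longer needed.

The reduction to countable phalanxes, the use of strong premice, and the final
appeal to copying come from \cite{SchSt}. So does the choice of results to be
quoted from \cite{St1}; we list these in Section~\ref{background}. Reflecting
information below a critical point together with a countable fiber is an idea
from the iterability proofs for $K^c$. (Cf.\ \cite[\S9]{St1}, \cite{MiSchi},
and especially Jensen's robust extenders, as used in \cite{JSt}.) Describing a
phalanx one critical point at a time is in the manner of \cite{MiSchSt}.

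\section{Background}\label{background}

Our premice and iteration trees are those of \cite{MiSt} and \cite{St1}, and
``iterable'' means $(\Omega+1)$-iterable. We write $\cM|\xi$ for the initial
segment of $\cM$ of height $\xi$. Two premice {\bf agree below $\xi$} iff they
have the same initial segments of height $<\xi$. We count the height of a
premouse as one of its cardinals. If $\gamma\in\cM$ is not a cardinal of $\cM$,
then the {\bf collapsing level} of $\gamma$ is the longest initial segment of
$\cM$ in which $\gamma$ is a cardinal.

Fix an inaccessible $\theta_0<\Omega$ and an $A_0$-soundness witness $W$ for
$K|\theta_0$. An {\bf iterate} of $W$ is the last model of a finite stack of
normal trees on $W$. A premouse that satisfies $\mathrm{ZF}^-$, has a largest
cardinal, and has no Woodin cardinals is properly small in the sense of
\cite[6.12]{St1}. A tree on such a premouse has at most one cofinal wellfounded
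branch.

Let $\cS$ be a normal tree with last model $\cM^\cS_\infty$. Let $\cQ$ be a
$k$-sound premouse, and $\beta<\rho_k(\cQ)$ a cardinal of $\cQ$ below which
$\cQ$ and $\cM^\cS_\infty$ agree. Then
$$\fB=\Phi(\cS)\conc\langle\cQ,k,\beta\rangle$$
is the following phalanx. Trees on $\fB$ start from $\cQ$ and use extenders of
length $>\beta$, and an extender with critical point $<\beta$ is applied where
it would be in a normal continuation of $\cS$. For a cardinal $\mu<\beta$ of
$\cQ$, let $\fB[\mu]$ be the premouse to which an extender with critical point
$\mu$ is applied. That is, take $\eta$ least such that $\mu<\nu(E^\cS_\eta)$ or
$\eta$ is the last index of $\cS$. Then $\fB[\mu]$ is the longest initial
segment of $\cM^\cS_\eta$ in which $(\mu^+)^\cQ$ is a cardinal. For
$\mu\geq\beta$, put $\fB[\mu]=\cQ$.

Now let $\cT$ be a normal tree on $W$ of successor length, and let $F$ cohere
with $\cM^\cT_\infty$. Assume that $\lh(E)<\lh(F)<\theta_0$ for each $E$ used
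in $\cT$. Let $\cP$ and $k\leq\omega$ be the premouse and degree at which $F$
would be applied in a normal continuation of $\cT$. The {\bf $F$-extension} of
$\Phi(\cT)$ is
$$\Phi(\cT)\conc\langle\ult_k(\cP,F),k,\ell\rangle,$$
where $\ell$ is the least cardinal of the ultrapower that is $\geq\nu(F)$. Thus
$\nu(F)\leq\ell\leq\lh(F)$. An illfounded ultrapower counts as a failure of
iterability.

\begin{fact}[{\cite[8.6]{St1}}]\label{criterion}
If the $F$-extension of $\Phi(\cT)$ is iterable, then $F$ is on the
$\cM^\cT_\infty$-sequence.
\end{fact}

\begin{fact}[{\cite[proof of 6.14]{St1}}]\label{countable}
Suppose that the $F$-extension of $\Phi(\cT)$ is not iterable. Then there is a
successor cardinal $\theta$ of $W$, with $\theta_0<\theta<\Omega$, such that the
following holds when $\cT$ is regarded as a tree on $W|\theta$. If $H$ is
countable and transitive, and $\pi:H\to V_\Omega$ is elementary with
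$\cT,F\in\ran(\pi)$, then the preimage of the $F$-extension is not iterable.
\end{fact}

This is the usual L\"owenheim--Skolem argument. An illbehaved tree remains
illbehaved after the collapse because its $Q$-structures are constructible from
its common part model.

Let $\alpha<\theta_0$ be a cardinal of $K$. Recall from \cite[6.4]{St1} that a
premouse $Z$ which agrees with $K$ below $\alpha$ is {\bf $\alpha$-strong} iff
there is an elementary $\varphi:Z\to W'$ that is the identity on $\alpha$, where
$W'$ is an initial segment of an iterate of $W$ by extenders $E$ with
$\nu(E)\geq\alpha$. In this situation $\alpha$ is a cardinal of $W'$, and $W'$
agrees with $W$ below $(\alpha^+)^{W'}$.

Steel defines $K$ and the strong premice by a recursion on $\alpha$, in which
each step is first order over $H_{\card(\alpha)^+}$. For an infinite ordinal
$\xi$, put $\fL_\xi=L_\delta(H_\delta)$, where $\delta=\card(\xi)^+$.

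\begin{fact}[{\cite[6.11, 6.14]{St1}}]\label{local}
There is a formula $\psi$ such that for all infinite $\alpha<\theta_0$ and all
properly small $Z$ of cardinality $\card(\alpha)$,
$$\fL_\alpha\models\psi[\alpha,Z]\iff
\mbox{$\alpha$ is a cardinal of $K$ and $Z$ is $\alpha$-strong.}$$
\end{fact}

Next is Steel's iterability theorem. Like \cite{SchSt}, we quote it for
phalanxes generated by two iteration trees on $W$.

\begin{fact}[{\cite[6.9 and \S9]{St1}}]\label{iterability}
Let $W'$ and $\cQ$ be initial segments of iterates of $W$, and let $\cS$ be a
normal tree on $W'$ of successor length $<\Omega$. Then any phalanx
$\Phi(\cS)\conc\langle\cQ,k,\beta\rangle$ as above is iterable.
\end{fact}

The last two facts are basic fine structure. The first is the copying
construction, in the form used to prove solidity, where a copy map may go into a
proper initial segment of a model.

\begin{fact}[{\cite[\S\S5, 8]{MiSt}}]\label{copy}
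Let $\fB_n=\Phi(\cS_n)\conc\langle\cQ_n,k,\beta_n\rangle$ for $n=0,1$, and let
$\tau:\cQ_0\to\cQ_1$ be a weak $k$-embedding with $\tau(\beta_0)\geq\beta_1$.
Suppose that for each cardinal $\mu<\beta_0$ of $\cQ_0$ there is an elementary
embedding that agrees with $\tau$ on $(\mu^+)^{\cQ_0}$ and maps $\fB_0[\mu]$
either into $\fB_1[\tau(\mu)]$, preserving the degree, or into a proper initial
segment of it. If $\fB_1$ is iterable, then so is $\fB_0$.
\end{fact}

\begin{fact}\label{condense}
Let $\varphi:\cQ\to\cQ'$ be elementary, where the proper initial segments of
$\cQ'$ are iterable. Suppose that $\alpha\in\cQ$ is a cardinal of both premice
and that $\varphi$ is the identity on $\alpha$. Then $\cQ$ and $\cQ'$ agree
below $(\alpha^+)^\cQ$.
\end{fact}

Indeed, let $\cR$ be a proper initial segment of $\cQ$ with
$\rho_\omega(\cR)=\alpha$. If $\varphi(\alpha)=\alpha$, then
$\varphi(\cR)=\cR$. Otherwise $\cR$ is an initial segment of $\varphi(\cR)$ by
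the condensation theorem \cite[5.1]{St2}, since no extender is indexed at a
cardinal.

\section{Maximality}

The next two definitions are \cite[2.1, 2.2]{SchSt}. In both, $F$ is an extender
that coheres with a premouse $\cM$, and $\kappa=\crit(F)$, $\nu=\nu(F)$, and
$\lambda=\lh(F)$.

\begin{definition}\label{certificate}
Let $\cA$ be a family of sets in $\cM|\lambda$, each contained in some
$[\kappa]^n$. Let $G$ be an extender over $N$ with critical point $\kappa$, and
$j:N\to\ult(N,G)$ its ultrapower map. The pair $(N,G)$ is a {\bf weak
$\cA$-certificate} iff
\begin{enumerate}
\item[(a)] $N$ is a transitive, power admissible model of choice that is closed
under $\omega$-sequences, includes $\cA$, and has $\cM|\kappa$ as an element,
\item[(b)] $A\in F_a\iff a\in j(A)$, for all $A\in\cA$ and
$a\in[\nu]^{<\omega}$,
\item[(c)] $V_{\nu+1}\subseteq\ult(N,G)$,
\item[(d)] $j(\cM|\kappa)$ agrees with $\cM$ below $\lambda$, and
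\item[(e)] for each $\xi<\kappa$, the power set of $\xi$ in $N$ is an
elementary substructure of the true one.
\end{enumerate}
\end{definition}

\begin{definition}
$(\cM,F)$ is {\bf weakly countably certified} iff each countable such family
$\cA$ has a weak $\cA$-certificate.
\end{definition}

We shall make no use of clause (e).

\begin{theorem}[Schimmerling and Steel]\label{main}
Assume that $\Omega$ is measurable and that no inner model has a Woodin
cardinal. Let $\cM$ be the last model of a normal iteration tree $\cT$ on $K$ of
length $<\Omega$. Let $F$ be an extender that coheres with $\cM$ and is longer
than every extender used in $\cT$. If $(\cM,F)$ is weakly countably certified,
then $F$ is on the $\cM$-sequence.
\end{theorem}

\begin{proof}
Let $\kappa$, $\nu$, and $\lambda$ be as above, and choose $\theta_0>\lambda$.
Regarding $\cT$ as a tree on $W$, or on $W|\theta$ for a successor cardinal
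$\theta>\theta_0$ of $W$, does not change its last model at or below $\lambda$.
Fix such a $\theta<\Omega$, and from now on let $\cT$ be the tree on $W|\theta$
and $\cM$ its last model. Let
$$\fB=\Phi(\cT)\conc\langle U,k,\ell\rangle,\qquad U=\ult_k(\cP,F),$$
be the $F$-extension. Note that $\cP|\kappa=\cM|\kappa$ and that $\kappa$ is a
cardinal of $\cP$.

Let $H$ be countable and transitive, and let $\pi:H\to V_\Omega$ be elementary
with $\cT,F\in\ran(\pi)$. Bars denote preimages under $\pi$, and $\bar W$ is the
preimage of $W|\theta$. By Facts~\ref{criterion} and~\ref{countable}, it is
enough to show that $\bar\fB$ is iterable.

Let $\cA$ consist of the subsets of the various $[\kappa]^n$ that lie in
$\cP\cap\ran(\pi)$. Fix a weak $\cA$-certificate $(N,G)$, with ultrapower map
$j:N\to N^*$. We apply $j$ only to statements about a rank initial segment of
$N$, so {\L}o\'s' theorem is available. The first lemma extends clause (b) from
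$\nu$ to $\ell$.

\begin{lemma}\label{extend}
If $a\in[\ell]^{<\omega}$ and $A\in F_a$ are in $\ran(\pi)$, then $a\in j(A)$.
\end{lemma}

\begin{proof}
Let $i:\cP\to U$ be the ultrapower map. Let $D$ be the set of all $[b,f]_F$ such
that $b\in[\nu]^{<\omega}$ and $f\in\cP\cap\ran(\pi)$ is a function into
$\cP|\kappa$. Each such $f$ is coded by a member of $\cA$, so belongs to $N$. By
(b), the factor map $e([b,f]_F)=j(f)(b)$ is elementary from the substructure $D$
of $(i(\cP|\kappa),i(A))$ into $(j(\cP|\kappa),j(A))$. It fixes the ordinals
below $\nu$, hence every relation in $D$ on an ordinal below $\nu$. Each ordinal
in $D\cap\ell$ is the order type of such a relation, so it is fixed too. As
$a\in D\cap i(A)$, we get $a=e(a)\in j(A)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{reflect}
There are ordinals $\alpha\leq\zeta<\kappa$ and an elementary embedding $\sigma$
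of $H$ into a transitive set of cardinality $\card(\zeta)$ such that, writing
$$Z=\sigma(\bar W),\quad \cS=\sigma(\bar\cT),\quad
\ell'=\sigma(\bar\ell),\quad \lambda'=\sigma(\bar\lambda),$$
we have:
\begin{enumerate}
\item $\alpha$ is a cardinal of $K$ and $Z$ is $\alpha$-strong,
\item $\lambda'\leq\zeta<(\alpha^+)^Z\in Z$,
\item $\cM^\cS_\infty$ agrees with $\cM|\kappa$ below $\lambda'$,
\item $\sigma(a)\in\pi(A)$ whenever $a\in[\bar\ell\,]^{<\omega}$ and
$A\in\bar F_a$, and
\item if $\ell'$ is not a cardinal of $\cM|\kappa$, then its collapsing level
there has height $<\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Express (1) as $\fL_\zeta\models\psi[\alpha,Z]$, using Fact~\ref{local} and the
fact that $\card(\zeta)=\card(\alpha)$ by (2). The lemma then becomes an
existential statement. Its parameters are $\kappa$, $\cM|\kappa$, $H$ and some
elements of $H$, and the countable set of pairs $(a,\pi(A))$ in (4). All of
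these are in $N$. Applying $j$ fixes $H$, and replaces $\kappa$, $\cM|\kappa$,
and each $\pi(A)$ by their images. We claim that the resulting statement holds
in $N^*$.

Put $\delta=\card(\lambda)^+=\card(\nu)^+$. By (c), $N^*$ has the true
$H_\delta$, so it computes $\fL_\xi$ correctly for every infinite $\xi<\delta$.
Also $\delta\leq j(\kappa)$, because $j(\kappa)$ is a cardinal of $N^*$ above
$\nu$. If $\ell$ has a collapsing level in $j(\cM|\kappa)$, then this level has
height $<\delta$. Choose $\zeta\in[\lambda,\delta)$ above that height, if there
is one, and let $\alpha=\card^K(\zeta)$.

Take $Y\prec V_\Omega$ of cardinality $\card(\zeta)$ with
$\ran(\pi)\cup(\zeta+1)\subseteq Y$. Let $\sigma$ be $\pi$ followed by the
transitive collapse of $Y$. Then $\sigma$ and the collapse of $Y$ are in
$H_\delta$, hence in $N^*$. The uncollapse embeds $Z$ into $W|\theta$ and is the
identity on $\zeta+1$. This gives (1) and (2), and shows that $\sigma$ agrees
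with $\pi$ on $\bar\lambda+1$. Now the images under $j$ of (3), (4), and (5)
hold by (d), Lemma~\ref{extend}, and the choice of $\zeta$, respectively. This
proves the claim.

By elementarity, the original statement has witnesses in $N$. Clauses (2)--(5)
are absolute, so hold of them in $V$. The witnesses are coded in $N$ by subsets
of some $\zeta<\kappa$, so they are fixed by $j$. Therefore $N^*$ also believes
that $\fL_\zeta\models\psi[\alpha,Z]$. Since $N^*$ computes $\fL_\zeta$
correctly, (1) holds in $V$ as well.
\end{proof}

Fix objects as in Lemma~\ref{reflect}. By (4) and {\L}o\'s' theorem,
$$\tau\left([a,f]^{\bar\cP}_{\bar F}\right)=\pi(f)(\sigma(a))
\qquad\left(a\in[\bar\ell\,]^{<\omega}\right)$$
defines a weak $k$-embedding $\tau:\bar U\to\cP$. In particular, $\bar U$ is
wellfounded. The map $\tau$ sends cardinals $\leq\bar\ell$ of $\bar U$ to
cardinals of $\cP$ below $\kappa$. Taking $f$ to be a projection, we see that
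$$\tau\restriction\bar\ell=\sigma\restriction\bar\ell.$$
This is the agreement we wanted. It remains to move $\cS$ from $Z$ to an iterate
of $W$. Let $\varphi:Z\to W'$ witness that $Z$ is $\alpha$-strong. The extenders
of $\cS$ have length $<\lambda'\leq\zeta$.

\begin{lemma}\label{move}
The extenders and tree order of $\cS$ determine a tree $\cS'$ on $W'$ and a tree
$\cS^W$ on $W$. Corresponding models of the three trees agree below $\zeta$.
Moreover, let $\gamma\leq\zeta$, and let $\cQ$ and $\cQ'$ be the longest initial
segments of $\cM^\cS_\eta$ and $\cM^{\cS'}_\eta$ in which $\gamma$ is a
cardinal. Then there is an elementary embedding of $\cQ$ into $\cQ'$ that is the
identity on $\gamma$.
\end{lemma}

\begin{proof}
Write $Z_\eta$ and $Z'_\eta$ for the models of $\cS$ and $\cS'$. If the branch
to $\eta$ does not drop, let $i_\eta:Z\to Z_\eta$ be the iteration map and
$\alpha_\eta=\sup i_\eta[\alpha]$. We build $\cS'$ by induction, maintaining the
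following. If the branch to $\eta$ drops, then $Z'_\eta=Z_\eta$. If it does not,
then $\alpha_\eta$ is a cardinal of both models, and there is an elementary
$\varphi_\eta:Z_\eta\to Z'_\eta$ that is the identity on $\alpha_\eta$. These
maps commute with the iteration maps, and $\varphi_0=\varphi$.

We first check the assertions of the lemma at $\eta$. They are trivial if the
branch drops, so suppose that it does not. If $x\in Z$ wellorders $\alpha$, then
the restriction of $i_\eta(x)$ to $\alpha_\eta$ has order type at least that of
$x$. Hence
$$(\alpha_\eta^+)^{Z_\eta}\geq(\alpha^+)^Z>\zeta.$$
By Fact~\ref{condense}, $Z_\eta$ and $Z'_\eta$ agree below
$(\alpha_\eta^+)^{Z_\eta}$. If $\cQ\neq Z_\eta$, then $\cQ$ projects below
$\zeta$, so it lies in this common part and $\cQ'=\cQ$. If $\cQ=Z_\eta$, then
$\gamma\leq\alpha_\eta$, so $\cQ'=Z'_\eta$ and $\varphi_\eta$ is the desired
embedding.

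It follows that the next extender $E$ of $\cS$ is on the sequence of the current
model of $\cS'$. It also follows that $E$ is applied either to the same premouse
in both trees, or to $Z_\eta$ and $Z'_\eta$ for some $\eta$ with
$(\crit(E)^+)^{Z_\eta}\leq\alpha_\eta$. In the latter case the next map is
$[a,f]_E\mapsto[a,\varphi_\eta(f)]_E$. It is the identity on
$\sup i_E[\alpha_\eta]$, because the two models have the same functions from
$[\crit(E)]^{<\omega}$ to ordinals bounded below $\alpha_\eta$, and
$\varphi_\eta$ fixes these functions.

At a limit stage, let $c$ be the branch of $\cS'$ chosen by the strategy for
$W'$. Then $Z_c$ embeds into $Z'_c$, so is wellfounded. As $Z$ is properly
small, $c$ is the branch taken by $\cS$. This completes the construction of
$\cS'$.

Finally, $W$ agrees with $W'$, and hence with $Z$, below $(\alpha^+)^Z$. We may
regard $\cS$ as a tree on the properly small premouse $Z|(\alpha^+)^Z$. The same
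induction, started from the inclusion of this premouse in $W$, produces $\cS^W$
and the stated agreement.
\end{proof}

Although $\bar\ell$ is a cardinal of $\bar U$, it can happen that $\ell'$ is not
a cardinal of $\cP$. Clause (5) was included for this case.

\begin{lemma}\label{collapse}
Suppose that $\ell'$ has a collapsing level $\cR$ in $\cP$. Then $\cR$ is its
collapsing level in $\cM^\cS_\infty$, and each extender of $\cS$ has length at
most $\card^\cP(\ell')$.
\end{lemma}

\begin{proof}
In a normal tree, the extender taken from a model is the least disagreement
between that model and the last one. By (3) and Lemma~\ref{move}, the last model
of $\cS^W$ agrees with $\cM$ below $\lambda'$. Therefore $\cS^W$ is the initial
segment of $\cT$, regarded as a tree on $W$, that uses the extenders of length
$<\lambda'$.

The lengths of these extenders are cardinals of $\cM$, and so of $\cP$. By (3),
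every ordinal below $\lambda'$ has cardinality at most $\ell'$ in $\cP$. This
gives the second assertion.

If $\cT$ has a further extender, then the length of the next one is a cardinal
of $\cM$ that is $\geq\ell'$, so it exceeds the height of $\cR$. Thus in any
case $\cR$ is a proper initial segment of the last model of $\cS^W$. By (5) and
Lemma~\ref{move}, it is a proper initial segment of $\cM^\cS_\infty$.
\end{proof}

Now let $\beta$ be the smaller of $\card^\cP(\ell')$ and $\tau(\bar\ell)$. This
is a cardinal of $\cP$ below $\kappa$. By (3) and Lemma~\ref{move}, $\cP$ agrees
with the last model of $\cS'$ below $\beta$. So, by Fact~\ref{iterability},
$$\fB'=\Phi(\cS')\conc\langle\cP,k,\beta\rangle$$
is iterable. We check that Fact~\ref{copy} applies to $\bar\fB$, $\fB'$, and
$\tau$.

Let $\bar\mu<\bar\ell$ be a cardinal of $\bar U$, and put
$$\mu=\sigma(\bar\mu)=\tau(\bar\mu),\qquad
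\gamma=\sigma\left((\bar\mu^+)^{\bar U}\right)\leq\ell',\qquad
\cQ=\sigma\left(\bar\fB[\bar\mu]\right).$$
Then $\sigma$ embeds $\bar\fB[\bar\mu]$ elementarily into $\cQ$, and agrees with
$\tau$ on $(\bar\mu^+)^{\bar U}$. Here $\cQ$ is the longest initial segment of
$\cM^\cS_\eta$ in which $\gamma$ is a cardinal, where $\eta$ is least such that
$\mu<\nu(E^\cS_\eta)$ or $\eta$ is the last index of $\cS$. By (3), $\gamma$ is
the cardinal successor of $\mu$ in $\cP|\ell'$.

First suppose that $\mu<\beta$. Since $\beta\leq\ell'$ is a cardinal of $\cP$,
we have $\gamma=(\mu^+)^\cP$. So $\fB'[\mu]$ is the premouse $\cQ'$ of
Lemma~\ref{move}. Composing $\sigma$ with the embedding from that lemma gives
the required map.

Now suppose that $\mu\geq\beta$. As $\mu$ is a cardinal of $\cP$ below both
$\ell'$ and $\tau(\bar\ell)$, it equals $\card^\cP(\ell')$. Hence $\gamma=\ell'$,
for otherwise $\gamma=\tau((\bar\mu^+)^{\bar U})$ would be a cardinal of $\cP$
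strictly between $\mu$ and $\ell'$. By Lemma~\ref{collapse}, $\eta$ is the last
index of $\cS$, and $\cQ$ is a proper initial segment of $\cP=\fB'[\mu]$. So
$\sigma$ itself is the required map.

Therefore $\bar\fB$ is iterable, and Theorem~\ref{main} is proved.
\end{proof}

We end with two remarks. First, clause (e) of Definition~\ref{certificate} is in
fact a consequence of the others. For $\xi<\kappa$, the map $j$ fixes every
subset of $\xi$ in $N$, and by (c) it sends the power set of $\xi$ in $N$ to the
true one.

Second, Lemma~\ref{move} needs an argument only because we use
Fact~\ref{local} just at cardinals of $K$, so that $\varphi$ may move $\alpha$.
The proof in \cite{SchSt} transfers $(\lambda+1)$-strength between models. If
one grants that transfer, then $Z$ can be taken to be $(\zeta+1)$-strong, and
$\cS'$ is just the copy of $\cS$ under $\varphi$.

\end{document}
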